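\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dn}{\partial_\nu}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE Stable capillary surfaces of arbitrary genus\\[2mm] in a half-space or a slab}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Let $\Sigma$ be a stable immersed capillary surface in a half-space or a slab of $\R^3$. We assume nothing about its topology, and neither $\Sigma$ nor its boundary curves need be embedded. Each of the following conditions forces $\Sigma$ to be an embedded surface of revolution:
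\begin{enumerate}
\item the domain is a slab and the two contact angles satisfy $\theta_1+\theta_2\geq\pi$,
\item the domain is a slab, $\Sigma$ is minimal and the contact angles are arbitrary,
\item the domain is a half-space and the contact angle is constant along each boundary curve, but may differ from one curve to another.
\end{enumerate}
In (1) and (2) it is enough that the Morse index be at most one. In (3), $\Sigma$ is a spherical cap, which answers in $\R^3$ a question of Souam.

\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Capillary surfaces, liquid bridges, constant mean curvature, stability.

\vspace*{0.2cm}
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 53A10, 49Q10, 53C42, 76B45.}
\end{quote}

\section{Introduction}

A weightless drop of liquid in a container $\mathcal B\subset\R^3$ is bounded by a capillary surface: its mean curvature is constant and it meets each wall of $\mathcal B$ at a constant angle. Such surfaces are the critical points, at fixed volume, of the area minus a weighted sum of the wetted areas \cite{finn}. The ones that can be observed are stable, which means that the second variation of this energy under the volume constraint is nonnegative.

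When $\mathcal B$ is a half-space or a slab, the embedded capillary surfaces are rotationally symmetric \cite{wente1}, and the stability of rotational bridges between two planes has been studied in detail \cite{athanassenas,vogel1,vogel2,zhou}. A slab also contains immersed examples that are not rotational \cite{wente2}. The basic question is whether stability can replace embeddedness, as it does for closed surfaces \cite{barbosa} and for capillary surfaces in a ball \cite{wang-xia}.

For a half-space and a single contact angle the answer is yes. This was proved by Souam \cite{souam}, after partial results in \cite{marinov,choe-koiso,ainouz-souam}. He left open the case where the angle is only locally constant along the boundary \cite[Remark 3.3]{souam}. For a slab, the results of Ros \cite{ros} settle the case where both angles are $\pi/2$. Ainouz and Souam \cite{ainouz-souam} allowed arbitrary angles, but only for surfaces of genus zero. For a single angle $\theta\le\pi/2$ and nonzero mean curvature, the index estimate of Hong and Saturnino \cite{hong-saturnino} bounds the topology. That estimate does not apply to obtuse angles, and for these we know of no earlier result in positive genus.

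Here we remove the assumption on the genus. We show that a stable immersed capillary surface is an embedded surface of revolution, with axis orthogonal to $\partial\mathcal B$, when:
\begin{enumerate}
\item $\mathcal B$ is a slab and the contact angles satisfy $\theta_1+\theta_2\geq\pi$ (Theorem \ref{thm:slab}). This includes all pairs of non-wetting plates;
\item $\mathcal B$ is a slab, the surface is minimal and the angles are arbitrary (Theorem \ref{thm:obtuse}). The surface is then a piece of a catenoid;
\item $\mathcal B$ is a half-space and the angle is locally constant (Theorem \ref{thm:half}). The surface is then a spherical cap.
\end{enumerate}
We do not settle the case of a slab with $\theta_1+\theta_2<\pi$ and nonzero mean curvature. Remark \ref{rem:open} says what is left of it.

The argument for the slab has two parts. First, we count the zeros of the Jacobi functions that come from horizontal motions. Nodal domains were used to treat genus zero in \cite{ros-souam,alias,ainouz-souam}. In higher genus they give no contradiction, but they show that the Gauss map of a non-rotational surface has nonpositive degree over every point of the sphere. Second, we test stability with the support function of the \emph{horizontal} dilations, corrected by functions of the last coordinate of the Gauss map. Unlike the homotheties used in \cite{barbosa,souam}, these dilations preserve the slab. The curvature then enters the second variation only through the degree, and with the favourable sign. A similar combination of an anisotropic dilation with functions of the angle was used by Espinar and Mira \cite{espinar-mira} for closed surfaces in the Heisenberg space.

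\section{Preliminaries}

\subsection{The index form and stability}

Throughout, $\Sigma$ is a compact connected orientable surface with nonempty boundary, and $\psi:\Sigma\to\R^3$ is a smooth immersion with constant mean curvature $H\geq0$. The unit normal $N$ is chosen so that $\Delta\psi=-2HN$. It is the outer normal of a drop, opposite to the one used in \cite{ainouz-souam}. We orient $\Sigma$ by $N$, and write $A=dN$, $K=\det A$ and $\nu$ for the exterior conormal. We set
\[
z=\psi_3,\qquad v=N_3,\qquad \rho=\sqrt{1-v^2}=|\nabla z|.
\]
Area and length elements are omitted from the integrals.

We call $\Sigma$ a \emph{horizontal capillary surface} if each component $\Gamma$ of $\partial\Sigma$ lies in a horizontal plane and $v$ takes a constant value $v_\Gamma\in(-1,1)$ on it. The contact angle $\theta_\Gamma\in(0,\pi)$ is given by
\[
\cos\theta_\Gamma=-v_\Gamma\,\operatorname{sign}(\dn z).
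\]
In a horizontal slab this is the usual angle between $-N$ and the exterior normal of the slab. Thus $v=\cos\theta_1$ and $\dn z<0$ on the lower plane, while $v=-\cos\theta_2$ and $\dn z>0$ on the upper one. We say that $\Sigma$ is \emph{rotational} if it is invariant under the rotations about some vertical axis.

Along $\partial\Sigma$ the conormal is a principal direction, and the second variation of the energy is given by the index form (see \cite{ainouz-souam,ros-souam})
\[
\I(f,h)=\int_\Sigma\big(\la\nabla f,\nabla h\ra-|A|^2fh\big)-\int_{\partial\Sigma}qfh,
\qquad q=\cot\theta_\Gamma\,\la A\nu,\nu\ra=-\frac{v\,\dn v}{\rho^2},
\]
for $f,h\in H^1(\Sigma)$. We abbreviate $\I(f)=\I(f,f)$. The surface is \emph{stable} if $\I(f)\geq0$ whenever $\int_\Sigma f=0$. Its \emph{index} is the largest dimension of a subspace of $H^1(\Sigma)$ on which $\I$ is negative definite, so a stable surface has index at most one. The kernel of $\I$ consists of the \emph{Jacobi functions}, which are the solutions of $\Delta f+|A|^2f=0$ with $\dn f=qf$.

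\begin{lemma}\label{lem:orth}
Assume that the index is at most one. If $\I(f)\leq0$, $f$ is not a Jacobi function and $\I(f,h)=0$, then $\I(h)\geq0$. In particular, two functions on which $\I$ is negative are never $\I$-orthogonal.
\end{lemma}

\begin{proof}
Suppose that $\I(h)<0$. Then $\I\geq0$ on the $\I$-orthogonal complement of $h$. This complement contains $f$ and $\I(f)\le0$, so $f$ is orthogonal to all of it. As $f$ is also orthogonal to $h$, it lies in the kernel of $\I$, a contradiction.
\end{proof}

\subsection{Some formulae for horizontal capillary surfaces}

Recall that
\[
\Delta z=-2Hv,\qquad \nabla v=A\nabla z,\qquad \Delta N=-|A|^2N,\qquad |A|^2=4H^2-2K .
\]
The interior of $\Sigma$ is real analytic, so $\rho>0$ almost everywhere. Where $\rho>0$, put $\epsilon_1=\nabla z/\rho$, $\epsilon_2=N\times\epsilon_1$, $\kappa=\la A\epsilon_2,\epsilon_2\ra$ and $\mu=\la A\epsilon_1,\epsilon_2\ra$. Then $K=\kappa(2H-\kappa)-\mu^2$ and
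\begin{equation}\label{eq:frame}
\la\nabla z,\nabla v\ra=\rho^2(2H-\kappa),\qquad
|\nabla v|^2=\rho^2\big((2H-\kappa)^2+\mu^2\big)=2H\la\nabla z,\nabla v\ra-\rho^2K.
\end{equation}

Write $(N_1,N_2)=\rho(\cos\beta,\sin\beta)$. Along a boundary component $\Gamma$, with $\varepsilon=\operatorname{sign}(\dn z)$, the positive unit tangent is $\tau=\varepsilon(\sin\beta,-\cos\beta,0)$. So the derivative $\beta'$ with respect to arc length is the curvature of the plane curve $\psi|_\Gamma$, and $d_\Gamma=\frac1{2\pi}\int_\Gamma\beta'$ is its rotation index. Differentiating $N$ and $\tau$ along $\Gamma$ gives
\begin{equation}\label{eq:bdry}
\kappa=-\varepsilon\rho\beta',\qquad \dn v=2H\dn z+\rho^2\beta',\qquad k_g=v\beta',
\end{equation}
where $k_g$ is the geodesic curvature of $\Gamma$ in $\Sigma$.

The Gauss map sends $\Gamma$ to the parallel at height $v_\Gamma$, with degree $d_\Gamma$. Hence the degree of $N$ over a point of $\mathbb S^2$ depends only on the height $t$ of that point. We denote it by $D(t)$. It is an integer-valued step function on $[-1,1]$, and each $\Gamma$ produces a jump $d_\Gamma$ as $t$ increases through $v_\Gamma$. For bounded $F$,
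\begin{equation}\label{eq:area}
\int_\Sigma F(v)K=2\pi\int_{-1}^1F(t)D(t)\,dt.
\end{equation}
For $F=1$ the right-hand side is $2\pi\big(D(1)+D(-1)-\sum_\Gamma v_\Gamma d_\Gamma\big)$. The Gauss--Bonnet formula and \eqref{eq:bdry} then give $D(1)+D(-1)=\chi$, the Euler characteristic of $\Sigma$. Therefore
\begin{equation}\label{eq:degree}
2D(t)=\chi+\sum_\Gamma\operatorname{sign}(t-v_\Gamma)\,d_\Gamma .
\end{equation}

Our main test function is the horizontal support function
\[
p=\psi_1N_1+\psi_2N_2 .
\]

\begin{proposition}\label{prop:p}
For $f\in H^1(\Sigma)$ and any Lipschitz function $\gamma$ on $\Sigma$,
\begin{align}
\I(p,f)&=\int_\Sigma\big(f\la\nabla z,\nabla v\ra-v\la\nabla z,\nabla f\ra-2Hf\big),\label{eq:pf}\\
\I(p)&=-\int_\Sigma\rho^4,\label{eq:pp}\\
\I(\rho\gamma)&=\int_\Sigma\big(\rho^2|\nabla\gamma|^2-\gamma^2(\kappa^2+\mu^2)\big).\label{eq:gg}
\end{align}
If moreover $2H=1$ and $\gamma=\gamma(v)$, then
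\begin{equation}\label{eq:pg}
\I(p,\rho\gamma)=-\int_\Sigma\big(\rho\gamma\kappa+v\rho^3\gamma'(1-\kappa)\big).
\end{equation}
\end{proposition}

\begin{proof}
Along $\partial\Sigma$ the horizontal parts of $\nu$ and $N$ are parallel, and $\dn N$ is a multiple of $\nu$. Since $q=\dn\rho/\rho$, this gives $\dn N_i=qN_i$ for $i=1,2$. Hence
\[
\Delta p+|A|^2p=2H(1+v^2)-2\la\nabla z,\nabla v\ra,\qquad \dn p-qp=-v\,\dn z .
\]
Formula \eqref{eq:pf} follows from Green's formula and the divergence theorem for $fv\nabla z$. Together with \eqref{eq:frame} it gives \eqref{eq:pg}.

Let $Y$ be the tangential part of $(\psi_1,\psi_2,0)$. We have
\[
\operatorname{div}Y=1+v^2-2Hp,\qquad \la Y,\nabla z\ra=-pv,\qquad \nabla p=AY-v\nabla z .
\]
The field $X=\rho^2Y+pv\nabla z$ is orthogonal to $\nabla z$, so it is tangent to $\partial\Sigma$. Its divergence is
\[
\operatorname{div}X=\rho^4+p\la\nabla z,\nabla v\ra-v\la\nabla z,\nabla p\ra-2Hp .
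\]
Integrating and using \eqref{eq:pf} we get \eqref{eq:pp}.

Finally, the boundary term in $\I(\rho\gamma)$ equals $\int_\Sigma\operatorname{div}(v\gamma^2\nabla v)$. After expansion, the total integrand is $\rho^2|\nabla\gamma|^2+\gamma^2(|\nabla v|^2/\rho^2-|A|^2)$, which is \eqref{eq:gg}.
\end{proof}

The next identity provides a family of directions in which $\I$ is never positive.

\begin{proposition}\label{prop:family}
Let $2H=1$ and $\lambda\geq0$. Put $r=\sqrt{\rho^2+\lambda}$ and $\gamma=\rho\pm r$. Then
\[
\I(p-\rho\gamma)=-\int_\Sigma\Big(1-\frac{v^2\rho^2}{r^2}\Big)\big((\rho-\gamma\kappa)^2+\gamma^2\mu^2\big),
\]
and the first factor in the integrand is at least $\rho^2$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:p}, for any $\gamma=\gamma(v)$,
\[
\I(p-\rho\gamma)=\int_\Sigma\Big(\big(v\rho+\rho^2\gamma'(1-\kappa)\big)^2-(\rho-\gamma\kappa)^2+(\rho^4\gamma'^2-\gamma^2)\mu^2\Big).
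\]
For $\gamma=\rho\pm r$ we have $\rho^2\gamma'=\mp(v\rho/r)\gamma$, and so $v\rho+\rho^2\gamma'(1-\kappa)=\mp(v\rho/r)(\rho-\gamma\kappa)$. The last assertion holds because $r\geq\rho$.
\end{proof}

For functions of $v$, the curvature can be eliminated in favour of the degree.

\begin{proposition}\label{prop:v}
Let $2H=1$ and let $F$ be continuous and piecewise smooth on $[-1,1]$. Let $\Phi$ be any primitive of $F-tF'$, and $\Theta$ any primitive of $F'^2$. Writing $F$, $\Phi$, $\Theta$ also for their compositions with $v$, we have
\begin{align}
\I(p,F)&=\int_\Sigma(v\Phi-F)+\int_{\partial\Sigma}\Phi\,\dn z,\label{eq:pF}\\
\I(F)&=\int_\Sigma(v\Theta-F^2)+\int_{\partial\Sigma}\Big(\Theta+\frac{vF^2}{\rho^2}\Big)\dn z\notag\\
&\quad+2\pi\Big(\int_{-1}^1\Omega_F\,D\,dt+D(1)F(1)^2+D(-1)F(-1)^2\Big),\label{eq:FF}
\end{align}
where $\Omega_F=F^2-2tFF'-(1-t^2)F'^2$.
\end{proposition}

\begin{proof}
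For every Lipschitz function $\Phi$, the divergence theorem gives
\[
\int_\Sigma\Phi'(v)\la\nabla z,\nabla v\ra=\int_\Sigma v\Phi+\int_{\partial\Sigma}\Phi\,\dn z .
\]
This and \eqref{eq:pf} prove \eqref{eq:pF}. By \eqref{eq:frame} and \eqref{eq:bdry},
\begin{align*}
\I(F)&=\int_\Sigma\Big(F'^2\la\nabla z,\nabla v\ra-F^2+(2F^2-\rho^2F'^2)K\Big)\\
&\quad+\int_{\partial\Sigma}\frac{vF^2}{\rho^2}\,\dn z+2\pi\sum_\Gamma v_\Gamma F(v_\Gamma)^2d_\Gamma .
\end{align*}
The $d_\Gamma$ are the jumps of $D$, so the last sum equals $\big[tF^2D\big]_{-1}^1-\int_{-1}^1(tF^2)'D\,dt$. Now apply the first identity of the proof to $\Theta$, and use \eqref{eq:area}.
\end{proof}

\section{Nodal sets and the degree of the Gauss map}

In this section $\Sigma$ is a horizontal capillary surface of index at most one. The functions $N_1$, $N_2$ and
\[
u_\xi=(\psi_1-\xi_1)N_2-(\psi_2-\xi_2)N_1,\qquad\xi\in\R^2,
\]
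are Jacobi functions. The last one vanishes identically exactly when $\Sigma$ is rotational about the vertical axis through $\xi$.

Let $f\not\equiv0$ be a Jacobi function. By the theorem of Hartman and Wintner \cite{hartman} (see also \cite{cheng}), each interior zero of $f$ has a finite order $j\ge1$, and $2j$ nodal arcs issue from it. The zeros with $j\geq2$ are isolated. Near the boundary, $f/\rho$ satisfies the Neumann condition. Its even extension in isothermal coordinates solves an elliptic equation with bounded lower order coefficients, to which the same theorem applies. So at a boundary zero $\zeta=0$ we have $f/\rho=C\operatorname{Re}\zeta^j+o(|\zeta|^j)$ with $C\neq0$ real. Thus $f|_{\partial\Sigma}$ vanishes there to order exactly $j$, and $j$ nodal arcs enter $\Sigma$. Let
\[
X(f)=\sum_{\text{interior zeros}}(j-1),\qquad Z(f)=\sum_{\text{boundary zeros}}j .
\]

\begin{lemma}\label{lem:count}
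The function $f$ has at most two nodal domains, and
\[
\chi+X(f)+\tfrac12Z(f)\leq2 .
\]
\end{lemma}

\begin{proof}
The first assertion is Courant's. Suppose there are three nodal domains. The form $\I$ vanishes on the span of the restrictions of $f$ to two of them, extended by zero. Some nonzero element of this span is $L^2$-orthogonal to the first eigenfunction of $\I$. As the second eigenvalue is nonnegative, this element is a Jacobi function. It vanishes on an open set, which is impossible.

The union of $f^{-1}(0)$ and $\partial\Sigma$ is a graph of Euler characteristic $-X(f)-Z(f)/2$. Its complement has at most two components, each of Euler characteristic at most one. The inequality follows by additivity.
\end{proof}

\begin{lemma}\label{lem:rot}
If $\Sigma$ is rotational, then $\psi$ is an embedding. Its image is a spherical cap, or a Delaunay annulus on which $z$ is strictly monotone along the meridians.
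\end{lemma}

\begin{proof}
The rotations lift to $\Sigma$, which is therefore a disk or an annulus. Write $\psi=(x(s)\cos\phi,x(s)\sin\phi,z(s))$, with $s$ the arc length of the meridian and $\phi\in\R/2\pi\ell\mathbb Z$. The function $N_1=\pm z'(s)\cos\phi$ has at most two nodal domains. So $\ell=1$ and $z'\neq0$ at the interior points off the axis, and $\psi$ is an embedding. A rotational disk of constant mean curvature that is not horizontal is spherical.
\end{proof}

The next statement is the topological input for the slab. Its first part recovers the genus zero theorem of \cite{ainouz-souam}.

\begin{proposition}\label{prop:top}
If $\Sigma$ is not rotational, then:
\begin{enumerate}[\sf (i)]
\item $\Sigma$ has positive genus, and no boundary curve has constant curvature;
\item $D\leq0$ on $[-1,1]$;
\item if $v>0$ on $\partial\Sigma$, then $v$ takes negative values.
\end{enumerate}
\end{proposition}

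\begin{proof}
(i) If a boundary curve were a circle centered over $\xi$, then $u_\xi$ would vanish along it, and so everywhere.

The functions $N_1,N_2,u_0$ are linearly independent. On a boundary component, each nonzero combination $f$ of them is a constant multiple of the derivative of a polynomial in $\psi_1,\psi_2$. So it changes sign there, and its number of zeros, counted with multiplicity, is even and positive. Choose $f$ with a zero of order at least two at one boundary point. If $\Sigma$ has genus $g$ and $k$ boundary components, then $Z(f)\geq2k+2$. Lemma \ref{lem:count} gives $(2-2g-k)+k+1\leq2$. Hence $g\geq1$ and $\chi<0$.

(ii) We claim that some nonzero combination $f$ of $N_1$ and $N_2$ has a zero of order at least two. Suppose not, and consider the field $V=N_1\nabla N_2-N_2\nabla N_1$, which is tangent to $\partial\Sigma$. At a point with $\rho>0$, the combination that vanishes there has gradient proportional to $V$, so $V\neq0$. At a point with $\rho=0$, the pair $(N_1,N_2)$ is a system of local coordinates, so $V$ has an isolated zero of index $1$. The Poincar\'e--Hopf theorem gives $\chi\geq0$, a contradiction.

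Up to a factor, this combination is $f=\rho\sin(\beta-\beta_0)$. Its zeros on $\Gamma$ are the points where $\beta$ meets $\beta_0+\pi\mathbb Z$, and the algebraic number of crossings is $2d_\Gamma$. A zero of order $j$ contributes $\pm1$ to this number if $j$ is odd, and $0$ if $j$ is even. Hence $Z(f)\geq2\sum|d_\Gamma|$, and $Z(f)\geq2\sum|d_\Gamma|+2$ if a boundary zero is multiple. If instead the multiple zero is interior, then $X(f)\geq1$. In both cases Lemma \ref{lem:count} yields
\[
\chi+\sum_\Gamma|d_\Gamma|\leq1 .
\]
By \eqref{eq:degree}, $2D\leq1$. Since $D$ is an integer, $D\leq0$.

(iii) Suppose that $v\geq0$ on $\Sigma$. Then $v$ is superharmonic and positive on the boundary, so $v>0$. The map $\psi'=(\psi_1,\psi_2)$ is then an orientation preserving local diffeomorphism. Also $D(-1)=0$, so $\chi=\sum d_\Gamma$ by \eqref{eq:degree}.

Fix $\xi\notin\psi'(\partial\Sigma)$ and let $\ell$ be its number of preimages. It equals the total winding number of $\psi'|_{\partial\Sigma}$ about $\xi$. Let $\omega$ be the oriented angle from $\psi'-\xi$ to $\tau$ along $\partial\Sigma$. Its total increment is $2\pi(\chi-\ell)$, and $u_\xi=\pm\rho\,|\psi'-\xi|\cos\omega$. To each boundary zero of $u_\xi$ attach its order $j$ and the sign $s\in\{-1,0,1\}$ with which $\omega$ crosses $\pi/2+\pi\mathbb Z$ there. Then $j+s\geq0$, and $\sum s=2(\chi-\ell)$.

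The maximum of $|\psi'-\xi|$ over $\Sigma$ is attained at a boundary point, and $u_\xi$ vanishes there. At this point the boundary curve is tangent from the inside to a circle centered at $\xi$, and it runs counterclockwise. So $\omega'=\beta'-1/|\psi'-\xi|\geq0$. Either $j=s=1$, or $j\geq2$. In both cases $j+s\geq2$. Summing over all the zeros we obtain
\[
Z(u_\xi)+2(\chi-\ell)\geq2,
\]
and Lemma \ref{lem:count} gives $\ell\leq1$. As $\psi'(\partial\Sigma)$ has empty interior, $\psi'$ is injective on the interior of $\Sigma$. So $\Sigma$ has genus zero, contrary to (i).
\end{proof}

\section{Stable capillary surfaces in a half-space}

The proof in \cite{souam} uses the function $1+H\la\psi,N\ra+\cos\theta\,N_3$, written with the inner normal. This function involves the contact angle, and it no longer satisfies the boundary condition when the angle varies from one boundary curve to another. The test function below does not involve the angle.

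\begin{theorem}\label{thm:half}
Let $\Sigma$ be a horizontal capillary surface whose boundary lies in one plane, with arbitrary contact angles $\theta_\Gamma\in(0,\pi)$. If $\Sigma$ is stable, then it is a spherical cap.
\end{theorem}

\begin{proof}
We may assume that $z=0$ on $\partial\Sigma$. Since $z\not\equiv0$, the maximum principle gives $H\neq0$, and we rescale so that $2H=1$. The exterior derivative of the form $z(\psi_1d\psi_2-\psi_2d\psi_1)$ is $2zv-p$ times the area form. Therefore
\[
\int_\Sigma p=2\int_\Sigma zv=-2\int_\Sigma z\Delta z=2\int_\Sigma\rho^2,
\]
and $p-2\rho^2$ has mean value zero. By stability and Proposition \ref{prop:family}, with $\lambda=0$ and $\gamma=2\rho$,
\[
0\leq\I(p-2\rho^2)=-\int_\Sigma\rho^4\big((1-2\kappa)^2+4\mu^2\big).
\]
So $\kappa=1/2$ and $\mu=0$ almost everywhere. The surface is totally umbilical, hence a spherical cap.
\end{proof}

\section{Minimal surfaces and surfaces with non-acute contact angles}

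In a slab, the function $p-2\rho^2$ need not have mean value zero, and Theorem \ref{thm:half} has no direct analogue. We use instead the sign of the degree. In this section the boundary curves may lie in any number of horizontal planes, and each may have its own contact angle.

\begin{theorem}\label{thm:obtuse}
Let $\Sigma$ be a horizontal capillary surface of index at most one. Assume that $H=0$, or that $\theta_\Gamma\geq\pi/2$ for every boundary component $\Gamma$. Then $\Sigma$ is an embedded surface of revolution about a vertical axis.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rot} it is enough to show that $\Sigma$ is rotational. Suppose it is not, so that Proposition \ref{prop:top} applies.

Assume first that $H=0$. Then $-K=\kappa^2+\mu^2$. By \eqref{eq:pf}, \eqref{eq:frame}, \eqref{eq:bdry} and the Gauss--Bonnet formula,
\[
\I(p,1)=-\int_\Sigma\rho^2\kappa,\qquad
\I(1)=2\int_\Sigma K+\int_{\partial\Sigma}k_g=\int_\Sigma K+2\pi\chi .
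\]
Since $\chi<0$, the Cauchy--Schwarz inequality and \eqref{eq:pp} give
\[
\I(p,1)^2\leq\int_\Sigma\rho^4\int_\Sigma(-K)<\I(p)\,\I(1).
\]
So $\I$ is negative definite on a two-dimensional space, a contradiction.

Now let $2H=1$ and $\theta_\Gamma\geq\pi/2$, that is, $v\,\dn z\geq0$ on $\partial\Sigma$. We compare the signs of $\I(p,\rho)$ and $\I(p-\rho^2,\rho)$. By \eqref{eq:gg},
\[
\I(\rho)=-\int_\Sigma(\kappa^2+\mu^2)<0,
\]
because $\kappa$ does not vanish identically on $\partial\Sigma$.

For $\lambda\geq0$ put $r=\sqrt{\rho^2+\lambda}$ and $f_\lambda=p+\rho(r-\rho)$. Proposition \ref{prop:family} gives $\I(f_\lambda)\leq0$. Equality would imply $\rho=(\rho-r)\kappa$ along $\partial\Sigma$, so the boundary curves would have constant curvature, which is excluded. Thus $\I(f_\lambda)<0$, and by Lemma \ref{lem:orth} the quantity
\[
\I(f_\lambda,\rho)=\I(p,\rho)-\int_\Sigma(r-\rho)(\kappa^2+\mu^2)
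\]
never vanishes. It is continuous in $\lambda$ and tends to $-\infty$ as $\lambda\to\infty$. Taking $\lambda=0$ we conclude that
\begin{equation}\label{eq:sign}
\I(p,\rho)<0 .
\end{equation}

Let $S=p-\rho^2$. Formulae \eqref{eq:pg} and \eqref{eq:gg}, together with $K=\kappa-\kappa^2-\mu^2$, give
\[
\I(S,\rho)=-\int_\Sigma\rho K,\qquad \I(S,\rho^2)=-\int_\Sigma\rho^4K .
\]
Both are nonnegative, by \eqref{eq:area} and $D\leq0$. Next, \eqref{eq:pp} and \eqref{eq:pF} with $F=1-t^2$ and $\Phi=t+t^3/3$ give
\[
\I(p,S)=-\frac43\int_\Sigma v^4-\int_{\partial\Sigma}\Big(1+\frac{v^2}3\Big)v\,\dn z<0 .
\]
The inequality is strict because $v\equiv0$ would force $\kappa\equiv1$, and the boundary curves would be circles. It follows that $\I(S)=\I(p,S)-\I(S,\rho^2)<0$.

So $\I$ is negative on the whole segment from $p$ to $S$. By Lemma \ref{lem:orth}, $\I(\cdot,\rho)$ does not vanish on this segment. This contradicts \eqref{eq:sign} and $\I(S,\rho)\geq0$.
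\end{proof}

\section{Stable capillary surfaces in a slab}

We now allow one of the two angles to be acute. The boundary term in $\I(p,S)$ then has the wrong sign on one of the planes. On the other hand, the region $\{v<0\}$ becomes a nodal domain of $v$ that does not reach the boundary, and this makes the rest of the surface strongly stable. As in \cite{ainouz-souam}, the proof only uses the position of $\Sigma$ near its boundary.

\begin{theorem}\label{thm:slab}
Let $\psi:\Sigma\to\R^3$ be an immersed capillary surface in a slab, with contact angles $\theta_1$ and $\theta_2$ along the two planes, and assume that $\theta_1+\theta_2\geq\pi$. If $\psi$ is stable, or more generally has index at most one, then $\psi$ is an embedding. Its image is a spherical cap or a piece of a Delaunay surface with axis orthogonal to the planes.
\end{theorem}

We need an elementary inequality. For $b\in(0,1)$ set
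\[
c=1-b^2,\qquad \Psi(t)=t+\tfrac13t^3,\qquad \varphi(t)=\Psi(b)\,t-\tfrac43t^4,
\]
and note that
\begin{equation}\label{eq:phi}
t\big(\Psi(t)-\Psi(b)\big)=t^2(1-t^2)-\varphi(t).
\end{equation}

\begin{lemma}\label{lem:elem}
For $t\in[0,1]$ we have $\varphi(t)\leq\dfrac bc\,(1-t^2)^2$.
\end{lemma}

\begin{proof}
Since $1/b\geq1+c/2$, we have $\varphi(t)/b\leq\frac43t(1-t^3)-\frac c3t(1+2t^3)$. Also
\[
\frac{(1-t^2)^2}c+\frac c3\,t(1+2t^3)\geq2(1-t^2)\sqrt{\frac{t(1+2t^3)}3}.
\]
The right-hand side is at least $\frac43t(1-t^3)$, because
\[
3(1+t)^2(1+2t^3)-4t(1+t+t^2)^2=(1-t)^2(3+8t+8t^2+2t^3)\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slab}]
Take the slab horizontal. By Lemma \ref{lem:rot} it is enough to prove that $\Sigma$ is rotational; suppose it is not. By Theorem \ref{thm:obtuse}, after a homothety and possibly a reflection, we may assume that $2H=1$ and that the angle $\theta_1$ on the lower plane is acute. Put $b=\cos\theta_1\in(0,1)$. Then $v=b$ on the lower plane. On the upper plane, $v=-\cos\theta_2\geq b$ and $\dn z>0$. Consequently
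\begin{equation}\label{eq:good}
\int_{\partial\Sigma}\Lambda(v)\,\dn z\geq0\qquad\text{whenever }\Lambda(b)=0\text{ and }\Lambda\geq0\text{ on }[b,1].
\end{equation}

By Proposition \ref{prop:top}, $D\leq0$ and $v$ takes negative values. In particular $v$ is not constant, so its level sets have measure zero. The function $D$ is constant on $[-1,b)$, and we write $2\pi D=-m$ there, with $m\geq0$. We set
\begin{gather*}
n=\max(-v,0),\qquad w=\int_\Sigma n>0,\qquad \delta=-2\pi\int_b^1(1-t^2)^2D\,dt\geq0,\\
U=cm-\int_{\{v<b\}}v,\qquad
G=\int_{\{v>b\}}\varphi(v)-\int_{\partial\Sigma}\big(\Psi(v)-\Psi(b)\big)\dn z .
\end{gather*}
We claim that
\begin{equation}\label{eq:U}
0\leq U\leq cm+w .
\end{equation}
The upper bound is clear. For the lower one, \eqref{eq:area} and $|A|^2=1-2K$ give $U=-\int_{\{v<b\}}|A|^2v$. If $\eta(t)$ is Lipschitz, nonincreasing and vanishes for $t\geq b$, then $\int_\Sigma\eta(v)|A|^2v=\int_\Sigma\eta'(v)|\nabla v|^2\leq0$. Now let $\eta$ increase to the characteristic function of $[-1,b)$.

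The function $n$ vanishes on $\partial\Sigma$ and $\Delta v+|A|^2v=0$, so $\I(n)=0$. By \eqref{eq:pF} with $\Phi=0$ we have $\I(p,n)=-w\neq0$, so $n$ is not a Jacobi function. Lemma \ref{lem:orth} then shows that
\begin{equation}\label{eq:perp}
\I(f)\geq0\qquad\text{whenever}\qquad\I(f,n)=0 .
\end{equation}

\medskip\noindent{\it Step 1. Two upper bounds for $G$.}
Let $h(t)$ vanish on $[-1,0]$ and equal $\sigma t$ on $[0,b]$, for a constant $\sigma$, and let $h(1)=0$. Then $\I(h,n)=0$, so $\I(h)\geq0$. Apply \eqref{eq:FF}, choosing $\Theta$ so that
\[
\widetilde\Theta=\Theta+\frac{th^2}{1-t^2}
\]
vanishes at $t=b$. On $[-1,b]$ we find $t\Theta-h^2=-(\sigma^2b/c)\,t$. Also $\Omega_h=0$ on $(-1,0)$ and $\Omega_h=-\sigma^2$ on $(0,b)$. Therefore
\begin{equation}\label{eq:h}
0\leq\frac{\sigma^2b}c\,U+\int_{\{v>b\}}\Big(v\widetilde\Theta-\frac{h^2}{\rho^2}\Big)+\int_{\partial\Sigma}\widetilde\Theta\,\dn z+2\pi\int_b^1\Omega_hD\,dt .
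\end{equation}

First take $h=1-t^2$ on $[b,1]$, so that $\sigma=c/b$. On this interval $\widetilde\Theta=\Psi-\Psi(b)$ and $\Omega_h=(1-t^2)^2$. By \eqref{eq:phi} and $D\leq0$, inequality \eqref{eq:h} gives
\[
G\leq\frac cb\,U-\int_{\{v>b\}}\rho^4 .
\]
On the other hand, \eqref{eq:good} and Lemma \ref{lem:elem} give $\frac cb\,G\leq\int_{\{v>b\}}\rho^4$. Adding the two inequalities we get
\begin{equation}\label{eq:G1}
G\leq\frac c{b+c}\,U\leq U .
\end{equation}

Next take $h=t(1-t^2)$ on $[b,1]$, so that $\sigma=c$. Now $\Omega_h=(4t^2-1)(1-t^2)^2$ and $\widetilde\Theta=\Psi-\Psi(b)-\Lambda$, where $\Lambda(t)=\int_b^t4s^2(1-s^2)\,ds\geq0$. By \eqref{eq:good}, the terms containing $\Lambda$ in \eqref{eq:h} are nonpositive. The last term is at most $\delta$. With \eqref{eq:phi} we obtain
\begin{equation}\label{eq:G2}
G\leq bc\,U+\delta .
\end{equation}

\medskip\noindent{\it Step 2. The test function.}
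Let $F=1$ on $[-1,0]$ and $F=1-t^2$ on $[0,1]$. By \eqref{eq:area}, $\I(F,n)=-\int_\Sigma|A|^2n=-w-m$. Hence the function
\[
f=p-RF(v),\qquad R=\frac w{w+m}\in(0,1],
\]
satisfies $\I(f,n)=0$, and $\I(f)\geq0$ by \eqref{eq:perp}. To compute $\I(f)$, put
\[
a=\int_{\{v>0\}}\rho^4,\qquad E=G+\int_{\{0<v<b\}}\varphi(v)-\Psi(b)\,w,\qquad \delta_0=\int_0^b(1-t^2)^2dt .
\]
Use Proposition \ref{prop:v} with $\Phi=t+\frac13t_+^3-\Psi(b)$ and $\Theta=\frac43t_+^3-\Psi(b)$, where $t_+=\max(t,0)$. On $[0,1]$ we have
\[
\Phi=\Theta+\frac{tF^2}{1-t^2}=\Psi-\Psi(b),\qquad t\Phi-F=t\Theta-F^2=-\varphi-(1-t^2)^2 .
\]
Also $\Omega_F=1$ on $(-1,0)$ and $\Omega_F=(1-t^2)^2$ on $(0,1)$. Hence
\[
\I(p,F)=-E-a-\int_{\{v<0\}}\rho^2,\qquad
\I(F)=-E-a-\int_{\{v<0\}}1-(2m+\delta_0m+\delta).
\]
Together with \eqref{eq:pp} this gives
\begin{equation}\label{eq:f}
0\leq\I(f)=-(1-R)^2a-\int_{\{v<0\}}(\rho^2-R)^2+R(2-R)E-R^2(2m+\delta_0m+\delta).
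\end{equation}

\medskip\noindent{\it Step 3. Conclusion.}
The open set $\{0<v<b\}$ is not empty, and $\varphi(v)<\Psi(b)v$ on it. Therefore
\begin{equation}\label{eq:E}
E<G+\Psi(b)\int_{\{v<b\}}v=G+\Psi(b)(cm-U).
\end{equation}
We have $bc\leq\Psi(b)$ and $c\Psi(b)=b-\frac23b^3-\frac13b^5\leq\delta_0$. So \eqref{eq:E}, \eqref{eq:G2} and $U\geq0$ give $E<\delta_0m+\delta$. Write $R(2-R)=2R(1-R)+R^2$ in \eqref{eq:f}, apply this bound to the term $R^2E$, and multiply by $(w+m)^2$. We obtain
\[
2mwE>m^2a+2mw^2 .
\]
Hence $m>0$ and $E>w$. The inequality of the means gives also $E^2>2ma$. By \eqref{eq:good} and Lemma \ref{lem:elem}, $E\leq\int_{\{v>0\}}\varphi(v)\leq(b/c)\,a$. Thus $E>2mc/b$, and we have shown that
\begin{equation}\label{eq:small}
w<E,\qquad cm<\tfrac12\,bE .
\end{equation}

Finally, \eqref{eq:E} and \eqref{eq:G1} give
\[
E<U+\Psi(b)(cm-U).
\]
The right-hand side is affine in $U$, so by \eqref{eq:U} it is at most the larger of its values at $U=0$ and $U=cm+w$. Since $b\le\Psi(b)\leq4/3$, it follows from \eqref{eq:small} that these values satisfy
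\[
\Psi(b)\,cm<\tfrac23E,\qquad cm+\big(1-\Psi(b)\big)w\leq cm+(1-b)w<\big(1-\tfrac b2\big)E .
\]
So $E<E$. This contradiction proves that $\Sigma$ is rotational.
\end{proof}

\begin{remark}\label{rem:open}\rm
The case $\theta_1+\theta_2<\pi$ with $H\neq0$ is not decided here. By Theorem \ref{thm:half} and Proposition \ref{prop:top}, a stable non-rotational surface would have to meet both planes, have positive genus, and have a vertical tangent plane somewhere. When $\theta_1=\theta_2<\pi/2$, Corollary 1.2 of \cite{hong-saturnino} gives $2g+k\leq4$ for a stable surface of genus $g$ with $k$ boundary components. So, for a single contact angle, the only possible exception is a surface of genus one with two boundary curves and an acute angle.
\end{remark}

\end{document}
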